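\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\HH{\mathcal{H}}

\numberwithin{equation}{section}

\begin{document}

\title[Non-squeezing for KdV via the B\"acklund transformation]{Symplectic non-squeezing for KdV on the line via the B\"acklund transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ntekoume's symplectic non-squeezing theorem for the KdV equation on $\R$, including its extension to balls centered in $H^{-1}$. We approximate the flow by iterates of the classical B\"acklund transformation, which becomes finite-dimensional, up to a unitary map, once its quadratic term is replaced by a step function. Beyond textbook analysis, the proof uses only Gromov's theorem and the existence and uniqueness of smooth solutions.
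\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Korteweg--de Vries equation
\begin{equation}\label{KdV}\tag{KdV}
\frac{d}{dt}q=-q'''+6qq'
\end{equation}
for real-valued functions on the line. It is generated by the Hamiltonian $\int \frac12 (q')^2+q^3\,dx$ and the symplectic form $\omega(f,g)=\int f\,\partial^{-1}g\,dx$, where $\partial=\partial_x$. The natural domain of $\omega$ is $\HH:=\dot H^{-\frac12}(\R)$. A real function is determined by its positive frequencies, and this makes $\HH$ a complex Hilbert space:
\[
(f,g):=2\int_0^\infty \overline{\hat f(\xi)}\,\hat g(\xi)\,\frac{d\xi}{\xi},\qquad \omega(f,g)=\operatorname{Im}(f,g).
\]
Each unit vector $l\in\dot H^{\frac12}(\R)$ defines a complex coordinate on $\HH$, namely
\begin{equation}\label{pairing}
\langle l,q\rangle:=(|\partial| l,q)=2\int_0^\infty \overline{\hat l(\xi)}\,\hat q(\xi)\,d\xi .
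\end{equation}
Its real part is $\int lq\,dx$ and its imaginary part is the canonically conjugate variable. In finite dimensions, such coordinates obey the following constraint.

\begin{theorem}[Gromov, \cite{Gromov}]\label{gromov}
Let $V$ be a finite-dimensional complex Hilbert space, $e\in V$ a unit vector, $\alpha\in\C$, and $0<r<R<\infty$. If $\phi:\{\zeta\in V:|\zeta|<R\}\to V$ is smooth, injective, and preserves the form $\operatorname{Im}(\cdot,\cdot)$, then $|(e,\phi(\zeta))-\alpha|>r$ for some $\zeta$.
\end{theorem}

Our purpose is to give a simple proof of the corresponding statement for \eqref{KdV}.

\begin{theorem}[Ntekoume, \cite{N}]\label{main}
Let $z\in\dot H^{-\frac12}(\R)$, $l\in H^{\frac12}(\R)$ with $\|l\|_{\dot H^{1/2}}=1$, $\alpha\in\C$, $0<r<R<\infty$, and $T>0$. Then \eqref{KdV} has a solution $q$ with
\[
\|q(0)-z\|_{\dot H^{-1/2}}<R\qquad\text{and}\qquad |\langle l,q(T)\rangle-\alpha|>r .
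\]
\end{theorem}

The bracket is the complex pairing \eqref{pairing}, as it must be for Gromov's theorem to apply; see Remark \ref{slab}. For data in $H^\infty=\bigcap_s H^s(\R)$, there is a unique solution in $C(\R;H^\infty)$ by \cite{BS}, and we denote the flow by $\Phi_t$. Rough solutions are defined by the continuous extension of $\Phi_t$ to $H^{-1}(\R)$, due to Killip and Visan \cite{KV}. We will not need to assume that $\Phi_T$ has such an extension, since this comes out of the proof.

Non-squeezing for Hamiltonian PDE goes back to Kuksin \cite{Kuksin}, who treated compact perturbations of linear flows, and to Bourgain \cite{Bourgain}, who treated the periodic cubic NLS. For KdV on the circle it was proved by Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}. The first results in infinite volume are those of Killip, Visan, and Zhang \cite{KVZ1,KVZ2} for the cubic NLS. They apply Gromov's theorem on tori of growing size and take a weak limit of the resulting solutions.

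There are also intrinsically infinite-dimensional theorems, proved by convex duality in \cite{AM} and by pseudoholomorphic curves in \cite{Cic}. According to the account in \cite{Abb}, the latter recovers several of the results on PDE. Such theorems necessarily carry hypotheses that must be checked for the flow at hand, since Abbondandolo \cite{Abb} has shown that a general symplectomorphism of Hilbert space can squeeze a ball.

Ntekoume's proof combines the large tori of \cite{KVZ1,KVZ2} with the commuting $H_\kappa$ flows of \cite{KV}, which are built from a perturbation determinant. Each $H_\kappa$ flow is truncated in frequency and placed on a large circle. The periodic data provided by Gromov's theorem are then cut open and moved to the line, which is delicate because the $\dot H^{-\frac12}$ norm is non-local. A finite speed of propagation estimate and two weak well-posedness theorems complete the argument.

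We use neither tori nor auxiliary flows. The whole proof rests on the B\"acklund transformation
\[
B_\kappa:\quad w'+2\kappa w+w^2\ \longmapsto\ -w'+2\kappa w+w^2 ,
\]
and has two independent steps. In Section \ref{sec;sns} we show that the iterates of $B_\kappa$ do not squeeze. If $w^2$ is replaced by the square of a step-function average of $w$, the map remains symplectic and differs from a unitary operator by a map of finite rank. Gromov's theorem then applies directly on the line, and Rellich's theorem removes the averaging. In Section \ref{sec;approx} we show that $n$ iterations of $B_\kappa$, followed by a translation, approximate $\Phi_T$ uniformly on our ball when $n=12\kappa^3T$ is large. As $B_\kappa$ commutes with the flow, this reduces to a Taylor expansion of a single step.

The argument needs no smallness assumption and no regularity of the center beyond $H^{-1}$. It therefore also gives the stronger form of the result.

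\begin{theorem}[Ntekoume, \cite{N}]\label{rough}
The conclusion of Theorem \ref{main} also holds for $z\in H^{-1}(\R)$ and $l\in H^1(\R)$ with $\|l\|_{\dot H^{1/2}}=1$.
\end{theorem}

Many of the ingredients are borrowed, although we prove them as we go. The map $w\mapsto w'+2\kappa w+w^2$ and its conservation laws are due to Miura and Gardner \cite{Miura,MGK}; for the use of such maps in $H^{-1}$, see \cite{BK,KKL}. The B\"acklund transformation and its permutability are due to Wahlquist and Estabrook \cite{WE}. That such transformations are canonical and can be iterated as discrete dynamical systems is classical \cite{KW,LB,VS}. The plan of Section \ref{sec;approx} is a discrete-time version of the method of Killip and Visan \cite{KV}: use a commuting approximation, compare in a weak norm through the reciprocal of the diagonal Green's function, and upgrade by equicontinuity. Passing to the limit by local compactness follows \cite{KVZ1}; for the untruncated Riccati equation with $L^2$ data, see also \cite{IST}. Our contribution is the finite-rank truncation of $B_\kappa$, the uniform convergence of its iterates in $H^{-1}$, and the resulting proof of non-squeezing.

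\section{Preliminaries}

All functions of $x$ are real-valued, and $\|\cdot\|$ is the norm of $L^2(\R)$. We use $\hat f(\xi)=(2\pi)^{-\frac12}\int e^{-i\xi x}f(x)\,dx$. The convention of \cite{N} changes the norms of $\dot H^{\pm\frac12}$ by reciprocal constants, which does not affect the theorems. The integral in \eqref{pairing} satisfies $|\langle l,q\rangle|\leq\|l\|_{H^s}\|q\|_{H^{-s}}$ and defines the bracket for such $l$ and $q$.

For real $\kappa\neq0$, let $G_\kappa=(2\kappa+\partial)^{-1}$. This is an isomorphism from $H^{s-1}$ to $H^s$, and
\begin{equation}\label{Gnorm}
\|G_\kappa q\|^2=\int\frac{|\hat q(\xi)|^2}{4\kappa^2+\xi^2}\,d\xi .
\end{equation}
Its convolution kernel is supported on a half-line, where it has modulus $e^{-2|\kappa x|}$. Hence $G_\kappa$ maps $L^1$ to $L^\infty$, and
\begin{equation}\label{young}
\|G_\kappa(fg)\|\leq \tfrac12|\kappa|^{-\frac12}\|f\|\,\|g\| .
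\end{equation}

For $m\in\N$, let $E_mf$ be the step function that equals the average of $f$ on each dyadic interval of length $2^{-m}$ in $[-m,m]$ and vanishes elsewhere. Then $E_m$ is an orthogonal projection on $L^2$ whose range is finite-dimensional and closed under products. It commutes with multiplication by $1_{[-j,j]}$ for $j\in\N$, and it converges strongly to $E_\infty:=\mathrm{Id}$. For $m\in\N\cup\{\infty\}$, set
\[
D_{\kappa,m}:=\bigl\{q\in H^{-1}:\|E_mG_\kappa q\|<\tfrac14|\kappa|^{\frac12}\bigr\},\qquad D_\kappa:=D_{\kappa,\infty}\subset D_{\kappa,m}.
\]

\begin{lemma}[The Riccati equation]\label{riccati}
For each $q\in D_{\kappa,m}$ there is a unique $w\in L^2$ with
\begin{equation}\label{ric}
q=w'+2\kappa w+(E_mw)^2,\qquad \|E_mw\|\leq\tfrac12|\kappa|^{\frac12}.
\end{equation}
It depends smoothly on $(\kappa,q)$, and $y=E_mw$ is a smooth function of $E_mG_\kappa q$. When $m=\infty$, we write $w=w_\kappa(q)$. This map sends $D_\kappa\cap H^\infty$ continuously into $H^\infty$, and
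\begin{equation}\label{equiv}
\tfrac34\|w_\kappa(q)\|\leq\|G_\kappa q\|\leq\tfrac54\|w_\kappa(q)\| .
\end{equation}
\end{lemma}

\begin{proof}
The equation says that $w=G_\kappa(q-y^2)$, where $y=E_mG_\kappa(q-y^2)$. By \eqref{young}, the right-hand side of the last equation maps the ball $\|y\|\leq\frac12|\kappa|^{\frac12}$ into its interior with Lipschitz constant $\frac12$. The contraction principle and the implicit function theorem give existence, uniqueness, and smoothness.

Let $m=\infty$. Then $\|w-G_\kappa q\|\leq\frac14\|w\|$ by \eqref{young}, which proves \eqref{equiv}. If $q\in H^\infty$, then $w=G_\kappa q-G_\kappa(w^2)$ is bounded, and $w'=q-2\kappa w-w^2$ inductively bounds every Sobolev norm of $w$ in terms of those of $q$. Continuity in $H^\infty$ follows by interpolation.
\end{proof}

With $w$ and $y$ as in the lemma, we define on $D_{\kappa,m}$
\begin{equation}\label{B}
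B_{\kappa,m}(q):=q-2w'=Uq+2\partial G_\kappa(y^2),\qquad U:=(2\kappa-\partial)G_\kappa .
\end{equation}
The B\"acklund transformation is $B_\kappa:=B_{\kappa,\infty}$; it commutes with translations. The symbol of $U$ has modulus one, so $U$ is unitary on the complex Hilbert space $\HH$.

\section{Symplectic non-squeezing for the B\"acklund transformation}\label{sec;sns}

In this section $\kappa>0$ is fixed, and we write $G,D,D_m,B,B_m$ without it. We begin with the truncated maps.

\begin{lemma}\label{truncated}
Let $m<\infty$. Then $D_m$ is weakly open in $H^{-1}$, and $B_m:D_m\to H^{-1}$ is smooth, weakly continuous, and injective. The map $B_m-U$ takes values in a finite-dimensional subspace of $\HH$. At each point, the differential of $B_m$ maps $\HH$ to itself and preserves $\omega$.
\end{lemma}

\begin{proof}
The operator $E_mG$ has finite rank, $y$ is a smooth function of $E_mGq$, and $y^2$ lies in the range of $E_m$. Since $\partial G$ maps $L^2$ into $\HH$, formula \eqref{B} gives everything except injectivity and the preservation of $\omega$.

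If $\tilde q=B_m(q)$, then $\tilde q=-w'+2\kappa w+y^2$, so $y=-E_mG_{-\kappa}(\tilde q-y^2)$. By \eqref{young}, this equation has at most one solution with $\|y\|\leq\frac12\kappa^{\frac12}$. Thus $\tilde q$ determines $y$, and then $q$ by \eqref{B}.

Let $f_1,f_2\in\HH$, and let $\varphi_j$ be the derivative of $w$ in the direction $f_j$. Then
\[
f_j=A\varphi_j+\varphi_j',\qquad dB_m(q)f_j=A\varphi_j-\varphi_j',
\]
where $A=2\kappa+2yE_m=2\kappa+2E_myE_m$ is symmetric on $L^2$. We have $\varphi_j=G(f_j-2yE_m\varphi_j)\in H^{\frac12}$, so $\varphi_j'$ and $A\varphi_j=f_j-\varphi_j'$ belong to $\HH$. The value of $\omega(A\varphi_1\pm\varphi_1',A\varphi_2\pm\varphi_2')$ does not depend on the sign, because
\[
\omega(A\varphi_1,\varphi_2')+\omega(\varphi_1',A\varphi_2)=\int\varphi_2A\varphi_1-\varphi_1A\varphi_2\,dx=0 .\qedhere
\]
\end{proof}

We say that $q_k\to q$ \emph{locally} if $Gq_k$ is bounded in $L^2$ and converges to $Gq$ in $L^2_{\mathrm{loc}}$. This implies weak convergence in $H^{-1}$.

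\begin{lemma}\label{local}
Suppose that $q_k,q\in D$, that $q_k\to q$ locally, and that $m_k\in\N\cup\{\infty\}$ tends to $\infty$. Then $B_{m_k}(q_k)\to B(q)$ locally.
\end{lemma}

\begin{proof}
Let $w_k=Gq_k-G(y_k^2)$, with $y_k=E_{m_k}w_k$, be the solutions of \eqref{ric}. As $L^1\subset H^{-\frac34}$, the sequence $G(y_k^2)$ is bounded in $H^{\frac14}$. So $w_k$ is bounded in $L^2$ and, by Rellich's theorem, precompact in $L^2_{\mathrm{loc}}$. If $w_k\to w$ in $L^2_{\mathrm{loc}}$ along a subsequence, then also $y_k\to w$ in $L^2_{\mathrm{loc}}$, and hence $w$ satisfies \eqref{ric} with $m=\infty$. By uniqueness, the whole sequence converges to $w_\kappa(q)$. Finally,
\[
GB_{m_k}(q_k)=Gq_k-2w_k+4\kappa Gw_k,
\]
and $Gw_k$ converges to $Gw_\kappa(q)$ weakly in $H^1$, hence in $L^2_{\mathrm{loc}}$.
\end{proof}

For $z\in H^{-1}$, let $K(z,R):=\{q:\|q-z\|_{\HH}\leq R\}$. Since $G$ maps $\HH$ into $H^{\frac12}$, weak compactness and Rellich's theorem show that every sequence in $K(z,R)$ has a subsequence converging locally to a point of $K(z,R)$.

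\begin{theorem}\label{sns B}
Let $z\in H^{-1}$, $l\in H^1$ with $\|l\|_{\dot H^{1/2}}=1$, $\alpha\in\C$, and $0<r<R<\infty$. Suppose that the iterate $B^n$ is defined on $K=K(z,R)$. Then $|\langle l,B^n(q)\rangle-\alpha|\geq r$ for some $q\in K$.
\end{theorem}

\begin{proof}
Suppose instead that $B^n$ maps $K$ into the weakly open cylinder
\[
Z=\{q\in H^{-1}:|\langle l,q\rangle-\alpha|<r\}.
\]
We truncate the factors of $B^n$ one at a time, starting with the last.

Let $1\leq j\leq n$ and let $O\supset B^j(K)$ be weakly open. We claim that $B^{j-1}(K)\subset B_m^{-1}(O)$ for some finite $m$. If not, there are $q_m\in K$ with $B_m(B^{j-1}(q_m))\notin O$. Along a subsequence, $q_m\to q\in K$ locally. Then $j$ applications of Lemma \ref{local} give $B_m(B^{j-1}(q_m))\rightharpoonup B^j(q)\in O$, a contradiction.

The set $B_m^{-1}(O)$ is again weakly open, by Lemma \ref{truncated}. Using the claim $n$ times, we obtain finite $m_1,\dots,m_n$ such that
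\[
\Psi:=B_{m_n}\circ\dots\circ B_{m_1}
\]
is defined on $K$ and maps it into $Z$. By Lemma \ref{truncated}, $U^{-n}\Psi-\mathrm{Id}$ takes values in a finite-dimensional complex subspace $V\subset\HH$. We enlarge $V$ to contain the unit vector $e=U^{-n}|\partial|l$. By the same lemma,
\[
\phi(\zeta):=U^{-n}\Psi(z+\zeta)-z
\]
is a smooth, injective, symplectic map from the open ball of radius $R$ in $V$ into $V$. But
\[
(e,\phi(\zeta))=\langle l,\Psi(z+\zeta)\rangle-\langle l,U^nz\rangle
\]
stays in a disk of radius $r$, contradicting Theorem \ref{gromov}.
\end{proof}

\section{From the B\"acklund transformation to the KdV flow}\label{sec;approx}

Throughout this section, $K$ is a bounded subset of $H^{-1}$ such that
\begin{equation}\label{beta}
\beta(\lambda):=\tfrac43\sup_{q\in K}\|G_\lambda q\|\to0\qquad\text{as }|\lambda|\to\infty .
\end{equation}
By \eqref{Gnorm}, compact sets have this property. So do the balls $K(z,R)$, since $\|G_\lambda f\|\leq\frac12|\lambda|^{-\frac12}\|f\|_{\HH}$. Implicit constants may depend on $K$. We write $e^{s\partial}f=f(\cdot+s)$ and set
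\[
S_\kappa:=e^{\partial/\kappa}B_\kappa,\qquad h:=\frac1{12\kappa^3}.
\]

\begin{theorem}[Approximation]\label{approx}
Fix $T>0$, and for $n\in\N$ define $\kappa$ by $nh=T$. Then $B_\kappa^n$ is defined on $K$ for large $n$, and
\[
\lim_{n\to\infty}\ \sup_{q\in K}\|S_\kappa^n(q)-\Phi_T(q)\|_{H^{-1}}=0 .
\]
\end{theorem}

\subsection{Conservation laws}

Fix $\mu\geq1$ with $\beta(\mu)\leq\frac16$. For $|\lambda|\geq\mu$, \eqref{Gnorm} gives $D_\mu\subset D_\lambda$ and $\beta(\lambda)\leq\frac16$. We work on the translation-invariant set
\[
\Sigma:=\{q\in D_\mu\cap H^\infty:\|w_\lambda(q)\|\leq\beta(\lambda)\text{ for all }|\lambda|\geq\mu\}
\]
and its closure $\overline\Sigma$ in $H^{-1}$. By \eqref{equiv}, $\Sigma$ contains the sharp frequency truncations of all elements of $K$, and $\|G_\lambda q\|\leq\frac54\beta(\lambda)\leq\frac5{24}$ for $q\in\Sigma$ and $|\lambda|\geq\mu$. Therefore
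\[
K\subset\overline\Sigma\subset D_\mu .
\]
We write $v_\lambda=\lambda+w_\lambda$, so that the Riccati equation reads
\begin{equation}\label{v}
v_\lambda'+v_\lambda^2=q+\lambda^2 .
\end{equation}

\begin{lemma}\label{conserve}
Let $t\in\R$ and $\kappa>\mu$. The maps $\Phi_t$ and $B_\kappa$ send $\Sigma$ to itself. On $\Sigma$ they commute and preserve $\|w_\lambda\|$ for all $|\lambda|\geq\mu$.
\end{lemma}

\begin{proof}
For $q=v'+v^2-\lambda^2$, direct differentiation gives Miura's identity
\[
\partial_tq+q'''-6qq'=(\partial+2v)\bigl(\partial_tv+v'''-6(v^2-\lambda^2)v'\bigr).
\]
The operator $\partial+2v_\lambda$ is injective on $L^2$, since $f=-2G_\lambda(w_\lambda f)$ forces $\|f\|\leq\frac12\|f\|$ by \eqref{young}. Let $q(t)$ solve \eqref{KdV} with $q(0)\in\Sigma$. As long as $q(t)\in D_\mu$, it follows that $v=v_\lambda(q(t))$ solves
\begin{equation}\label{mkdv}
\partial_tv=(-v''+2v^3-6\lambda^2v)' .
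\end{equation}
Multiplying by $w_\lambda=v-\lambda$ and integrating shows that $\|w_\lambda\|$ is constant, so $q(t)\in\Sigma$. Since $\overline\Sigma\subset D_\mu$, this persists for all time. The function $-v$ also solves \eqref{mkdv}, so by Miura's identity $B_\kappa(q(t))=-v_\kappa'+v_\kappa^2-\kappa^2$ solves \eqref{KdV}. Uniqueness gives $B_\kappa\Phi_t=\Phi_tB_\kappa$.

Now let $q\in\Sigma$ and $\tilde q=B_\kappa(q)$. For $|\lambda|\geq\mu$ with $\lambda\neq\pm\kappa$, put $u=v_\kappa$, $v=v_\lambda$, and $a=u-v$. By \eqref{v},
\begin{equation}\label{a}
a'+(u+v)a=\kappa^2-\lambda^2 .
\end{equation}
Thus $a'$ takes the same nonzero value at every zero of $a$. As $a\to\kappa-\lambda\neq0$ at both ends of the line, $a$ has no zeros. We may therefore define
\begin{equation}\label{darboux}
\tilde v:=v+\frac{a'}{a}=\frac{\kappa^2-\lambda^2}{a}-u .
\end{equation}
Differentiating \eqref{a} gives $a''+2va'=-2u'a$, whence
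\[
\tilde v'+\tilde v^2=v'+v^2+\frac{a''+2va'}{a}=q-2u'+\lambda^2=\tilde q+\lambda^2 .
\]
So $\tilde w=\tilde v-\lambda\in H^\infty$ solves the Riccati equation for $\tilde q$. Subtracting the one for $q$, we get
\[
\tilde w^2-w_\lambda^2=-\bigl(2u+a'/a+2\lambda\log|a|\bigr)' ,
\]
which has integral zero. Hence $\|\tilde w\|=\|w_\lambda\|\leq\frac16$. Taking $\lambda=\mu$ and using \eqref{young}, we find $\|G_\mu\tilde q\|\leq\frac16+\frac1{72}$, so $\tilde q\in D_\mu$. Uniqueness in Lemma \ref{riccati} now gives $\tilde v=v_\lambda(\tilde q)$ for all the $\lambda$ considered, and so $\|w_\lambda(\tilde q)\|=\|w_\lambda(q)\|$. This equality extends to $\lambda=\pm\kappa$ by continuity.
\end{proof}

\subsection{A change of unknown}

The term $qq'$ has no meaning in $H^{-1}$, so we compare the two evolutions through
\[
\rho=\rho(q):=v_\mu-v_{-\mu}=2\mu+w_\mu-w_{-\mu}.
\]
This is the reciprocal of the diagonal Green's function used in \cite{KV}, though we do not need that fact.

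\begin{lemma}\label{rho}
Uniformly for $q\in\Sigma$, we have $1\lesssim\rho\lesssim1$ and $\|\rho-2\mu\|_{H^1}\lesssim1$. If $q_k,\tilde q_k\in\Sigma$ and $\rho(q_k)-\rho(\tilde q_k)\to0$ in $H^{-3}$, then this convergence holds in $H^1$, and $q_k-\tilde q_k\to0$ in $H^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{v},
\begin{equation}\label{rho'}
\rho'=-(w_\mu+w_{-\mu})\rho .
\end{equation}
Since $\rho\to2\mu$ at infinity, it follows that $\rho>0$ and
\begin{equation}\label{vpm}
2v_{\pm\mu}=\pm\rho-(\log\rho)' .
\end{equation}
The function $\rho-2\mu-2\mu\log\frac{\rho}{2\mu}$ vanishes at infinity and has derivative $w_{-\mu}^2-w_\mu^2$, so it is at most $1$. This bounds $\rho$ above and below, and \eqref{rho'} then gives the $H^1$ bound.

For the second claim, interpolation shows that $\rho(q_k)-\rho(\tilde q_k)\to0$ in $L^2\cap L^\infty$. By \eqref{vpm}, $w_{\pm\mu}(q_k)-w_{\pm\mu}(\tilde q_k)\to0$ in $H^{-1}$. The high frequencies of $w_{\pm\mu}=G_{\pm\mu}(q-w_{\pm\mu}^2)$ are uniformly small on $\Sigma$: for $\lambda\geq\mu$,
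\[
\|\hat w_{\pm\mu}\|_{L^2(|\xi|\geq\lambda)}\lesssim\|G_\lambda(q-w_{\pm\mu}^2)\|\lesssim\beta(\lambda)+\lambda^{-\frac12}.
\]
Hence $w_{\pm\mu}(q_k)-w_{\pm\mu}(\tilde q_k)\to0$ in $L^2$. Both conclusions now follow from \eqref{rho'} and \eqref{ric}.
\end{proof}

\subsection{A single step}

Define
\[
N(\rho):=\bigl(\tfrac32\rho^2-6\mu^2\bigr)\rho'+\tfrac32\bigl((\rho')^2/\rho\bigr)' .
\]
By Lemma \ref{rho} and the embedding $L^1\subset H^{-1}$, the map $N:\rho(\Sigma)\to H^{-2}$ is bounded, and it is Lipschitz with respect to the $H^1$ distance.

\begin{lemma}\label{step}
Let $q\in\Sigma$ and $\rho=\rho(q)$. As $\kappa\to\infty$, both $\rho(\Phi_h(q))$ and $\rho(S_\kappa(q))$ equal
\[
\rho+h\bigl(-\rho'''+N(\rho)\bigr)+o(h),
\]
where the error is measured in $H^{-3}$ and is uniform in $q$.
\end{lemma}

\begin{proof}
All errors below are uniform on $\Sigma$. We start with the flow. By \eqref{vpm}, $v_\mu^3-v_{-\mu}^3=\frac14\rho^3+\frac34(\rho')^2/\rho$. Subtracting the equations \eqref{mkdv} for $\lambda=\pm\mu$ thus gives
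\[
\partial_t\rho=-\rho'''+N(\rho).
\]
For $0\leq t\leq h$, the difference $\rho(\Phi_t(q))-\rho(q)$ is therefore $O(h)$ in $H^{-2}$, and so $o(1)$ in $H^1$ by Lemma \ref{rho}. Integrating the equation over $[0,h]$ proves the first expansion.

Next, let $\tilde\rho=\rho(B_\kappa(q))$, $c=\sqrt{\kappa^2-\mu^2}$, and $a_\pm=v_\kappa-v_{\pm\mu}$. We saw in the proof of Lemma \ref{conserve} that $a_\pm>0$. With $\theta=\log(a_-/a_+)$, the two expressions in \eqref{darboux} yield
\[
\rho=a_--a_+,\qquad \tilde\rho=\rho-\theta'=\frac{c^2}{a_+}-\frac{c^2}{a_-}.
\]
Hence $\theta>0$ and $p:=\sqrt{\rho\tilde\rho}=2c\sinh(\theta/2)$. As $p$ is bounded and $\|p'\|\lesssim1$, we obtain, with error in $L^2$,
\begin{equation}\label{discrete}
\tilde\rho-\rho=-\frac{p'}{\sqrt{\kappa^2-\mu^2+p^2/4}}
=-\frac{p'}{\kappa}+h\bigl(\tfrac32p^2-6\mu^2\bigr)p'+O(\kappa^{-5}).
\end{equation}
In particular, $\tilde\rho-\rho\to0$ in $L^2$, and so in $H^1$ by Lemma \ref{rho}. Thus $p-\rho\to0$ in $H^1$, and \eqref{discrete} shows that $\kappa(\rho-\tilde\rho)-\rho'\to0$ in $L^2$. Consequently, with error in $L^1$,
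\[
p=\frac{\rho+\tilde\rho}{2}-\frac{(\rho-\tilde\rho)^2}{2(\sqrt\rho+\sqrt{\tilde\rho})^2}
=\frac{\rho+\tilde\rho}{2}-\frac{(\rho')^2}{8\kappa^2\rho}+o(\kappa^{-2}).
\]
We insert this into the term $p'/\kappa$ of \eqref{discrete}. Since $\frac1{8\kappa^3}=\frac32h$, the result is
\[
\bigl(1+\tfrac{\partial}{2\kappa}\bigr)\tilde\rho=\bigl(1-\tfrac{\partial}{2\kappa}\bigr)\rho+hN(\rho)+o(h),
\]
with error in $H^{-2}$. Now subtract $2\mu$ from both sides and apply $e^{\partial/\kappa}(1+\frac\partial{2\kappa})^{-1}$, which has norm one on every $H^s$. The left-hand side becomes $\rho(S_\kappa(q))-2\mu$. On the right-hand side, the symbols that appear satisfy
\[
e^{i\xi/\kappa}\,\frac{2\kappa-i\xi}{2\kappa+i\xi}=1+ih\xi^3+O\Bigl(\frac{\xi^4}{\kappa^4}\Bigr),\qquad
e^{i\xi/\kappa}\,\frac{2\kappa}{2\kappa+i\xi}=1+O\Bigl(\frac{|\xi|}{\kappa}\Bigr)
\]
for all $\xi\in\R$. As $\rho-2\mu$ is bounded in $H^1$ and $N(\rho)$ in $H^{-2}$, both remainders contribute $O(\kappa^{-4})$ in $H^{-3}$. This proves the second expansion.
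\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Take $n$ so large that $\kappa>\mu$, and let $q\in\Sigma$. By Lemma \ref{conserve}, the points $q_j=S_\kappa^j\Phi_h^{n-1-j}(q)$ lie in $\Sigma$ and
\[
\rho(S_\kappa^n(q))-\rho(\Phi_T(q))=\sum_{j=0}^{n-1}\bigl[\rho(S_\kappa(q_j))-\rho(\Phi_h(q_j))\bigr].
\]
By Lemma \ref{step}, the sum is $n\cdot o(h)=o(1)$ in $H^{-3}$, uniformly in $q$. Lemma \ref{rho} then shows that $S_\kappa^n\to\Phi_T$ in $H^{-1}$, uniformly on $\Sigma$.

The map $B_\kappa$ is continuous on $D_\kappa\supset\overline\Sigma$, so it preserves $\overline\Sigma$. The maps $S_\kappa^n$ are thus defined and continuous on $\overline\Sigma\supset K$, and they converge uniformly there to a continuous extension of $\Phi_T|_\Sigma$. Taking for $K$ any sequence in $H^\infty$ that converges in $H^{-1}$, we see in particular that $\Phi_T$ extends continuously to all of $H^{-1}$. The limit on $\overline\Sigma$ is the restriction of this extension.
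\end{proof}

\section{Symplectic non-squeezing for the KdV flow}

\begin{proof}[Proof of Theorem \ref{rough}]
Choose $r<r'<R'<R$ and let $K=K(z,R')$. By Theorem \ref{approx}, we can fix $n$, and with it $\kappa$, so that $B_\kappa^n$ is defined on $K$ and
\[
|\langle l,S_\kappa^n(q)-\Phi_T(q)\rangle|<r'-r\qquad\text{for all }q\in K .
\]
We have $\langle l,S_\kappa^n(q)\rangle=\langle e^{-n\partial/\kappa}l,B_\kappa^n(q)\rangle$. Theorem \ref{sns B}, applied to this translate of $l$, gives $q_0\in K$ with $|\langle l,S_\kappa^n(q_0)\rangle-\alpha|\geq r'$. Hence $|\langle l,\Phi_T(q_0)\rangle-\alpha|>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now $K=K(z,R)$ is bounded in $H^{-\frac12}$. By Lemma \ref{conserve} and \eqref{equiv},
\[
\|G_\lambda\Phi_T(q)\|\leq\tfrac53\|G_\lambda q\|\qquad\text{for all }\lambda\geq\mu ,
\]
first for $q\in\Sigma$ and then, by continuity, for $q\in K$. As in \cite{KVZ3}, we square and integrate in $\lambda$. Since $\int_\mu^\infty(4\lambda^2+\xi^2)^{-1}d\lambda$ is comparable to $(1+\xi^2)^{-\frac12}$, \eqref{Gnorm} shows that $M:=\sup_{q\in K}\|\Phi_T(q)\|_{H^{-1/2}}$ is finite.

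Choose $r<r'<R$ and $\tilde l\in H^1$ with $\|\tilde l\|_{\dot H^{1/2}}=1$ and $M\|l-\tilde l\|_{H^{1/2}}<r'-r$. The solution given by Theorem \ref{rough} for $\tilde l$ and $r'$ has the required properties.
\end{proof}

\begin{remark}\label{slab}
The bracket in Theorem \ref{main} cannot be read as the real pairing $\int lq\,dx$, which defines a slab rather than a cylinder. To see this, take $l_0\neq0$ with $\hat l_0\in C_c^\infty(\R\setminus\{0\})$, and let $z=l_0'\,|\partial|l_0$, a nonzero Schwartz function of mean zero. Let $l(t)$ solve the adjoint linearized equation $\partial_tl=-l'''+6\Phi_t(z)\,l'$ with $l(0)=l_0$. At $t=0$ we have $\frac{d}{dt}\|l\|_{\dot H^{1/2}}^2=12\|z\|^2$, so $\|l(T)\|_{\dot H^{1/2}}>\|l_0\|_{\dot H^{1/2}}$ for small $T>0$. For small $T$, the map $\Phi_T$ is differentiable at $z$ in $H^{-\frac12}$ by \cite{KPV}. Therefore, as $R\to0$,
\[
\sup_{q\in K(z,R)}\Bigl|\int l(T)\bigl(\Phi_T(q)-\Phi_T(z)\bigr)dx\Bigr|=R\,\|l_0\|_{\dot H^{1/2}}+o(R),
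\]
and small balls are mapped into strictly thinner slabs. This remark is not used in the proofs above.
\end{remark}

\end{document}
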